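\documentclass[a4paper,12pt]{article}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\title{Nekhoroshev theory for convex maps without twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\maketitle
\begin{abstract}
We extend the Nekhoroshev theorem for analytic quasi-integrable symplectic maps to convex unperturbed parts whose Hessian may degenerate. The frequencies, and under strict convexity the actions too, are stable for an exponentially long time with an exponent depending only on the number $d$ of actions. We find the optimal exponent of the confinement radius in every dimension and for every even order of degeneracy. For the frequencies of a general convex map it equals $2^{-\lceil d/3\rceil}$, and the optimal time exponent lies between constant multiples of $d^{-4/3}2^{-d/3}$ and $d^{-1}2^{-d/3}$.
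\end{abstract}

\section{Introduction}

An arbitrarily small perturbation of an integrable system can make its actions drift over a finite distance \cite{Arnold}. Nekhoroshev \cite{Nek} proved that in a steep analytic system this takes an exponentially long time: for a perturbation of size $\eps$ the actions change by $O(\eps^\beta)$ during a time $\exp(c\eps^{-\alpha})$.

For a symplectic map with $d$ actions and a strongly convex unperturbed part $h_0$ one can take $\alpha=\beta=\frac1{2(d+1)}$. This follows from the results of Lochak and Neishtadt \cite{LN} and P\"oschel \cite{Pos} for flows by a suspension \cite{KP}. Gelfreich and Vieiro \cite{GV} obtained these exponents directly by discrete averaging, and they left open how far their convexity assumption can be weakened.

Under strong convexity the time exponent is now well understood. In terms of $d$, Bounemoura and Marco \cite{BM} brought it arbitrarily close to $\frac1{2d}$, and Zhang and Zhang \cite{ZZ} to $\frac1{2(d-1)}$, at the price of a larger radius. The latter value matches examples for flows \cite{Bessi,Zhang}. Yu and Li \cite{YL} found the sharp time exponent at the classical radius. They also allow small eigenvalues of $h_0''$, provided $\eps$ is below a power of the smallest one. None of these results applies near a point where $h_0''$ is degenerate, for example near the origin for $h_0=|I|^4$.

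The closest earlier result that covers such maps is the steep theorem. The suspension of a strictly convex analytic $h_0$ is steep \cite{Nied}. If $h_0$ has contact of order $p$ with its tangent planes, the steepness indices equal $p-1$, and the theorem of Guzzo, Chierchia and Benettin \cite{GCB} gives
\begin{equation}\label{Eq:steep}
\alpha=\frac1{2(d+1)(p-1)^{d-1}},\qquad \beta=\frac{\alpha}{p-1}.
\end{equation}
For $d\ge2$ this time exponent tends to zero as $p$ grows. A convex function which is not strictly convex is not covered at all.

In this paper we prove that convexity alone gives exponential stability of the frequencies. We replace each factor $p-1$ in the time exponent \eqref{Eq:steep} by $2(p-1)/p$, which never exceeds two, and we show that only one dimension in three contributes such a factor. We then construct examples in which all the remaining factors occur. This determines the optimal confinement exponents exactly, and the optimal time exponent up to a factor $O(d^{1/3})$.

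The paper has the following structure. Section~\ref{Se:results} states the theorems. Section~\ref{Se:strategy} collects the consequences of convexity and outlines the argument. Section~\ref{Se:averaging} contains the averaging lemma, and Section~\ref{Se:stability} the proofs of the stability estimates. The examples are constructed in Section~\ref{Se:examples}. Section~\ref{Se:final} describes what is left open.

\section{Nekhoroshev theorem for a convex map}\label{Se:results}

As in \cite{GV}, we consider real-analytic exact symplectic maps $F_\eps:(I,\varphi)\mapsto(\bar I,\bar\varphi)$,
\begin{equation}\label{Eq:map}
\left\{
\begin{aligned}
\bar I&=I+\eps a(I,\varphi),\\
\bar\varphi&=\varphi+\omega(I)+\eps b(I,\varphi)\pmod 1,
\end{aligned}
\right.
\end{equation}
where $\omega=h_0'$. The functions $a,b$ may depend on $\eps$ in any way. We assume that $h_0,a,b$ are holomorphic and bounded, uniformly in $\eps$, on
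\[
\mathcal D_F=\{(I,\varphi)\in\C^{2d}:\operatorname{dist}(I,B_R)\le\sigma,\ |\operatorname{Im}\varphi|\le r\},
\]
where $B_R\subset\R^d$ is a closed ball of radius $R$. The norm $|\cdot|$ is Euclidean. We write $(I_n,\varphi_n)=F_\eps^n(I_0,\varphi_0)$, and $\eps$ is always sufficiently small.

Let
\[
\Delta(I',I)=h_0(I')-h_0(I)-\omega(I)\cdot(I'-I).
\]
We call $h_0$ \emph{convex of order} $p\in[2,\infty)$ if there is $\nu>0$ such that
\begin{equation}\label{Eq:order}
\Delta(I',I)\ge\nu|I'-I|^p\qquad\text{for all }I,I'\in B_{R+\sigma}.
\end{equation}
Order two is the strong convexity assumed in \cite{GV}. By the \L ojasiewicz inequality every strictly convex analytic function has a finite order. By convexity of order $\infty$ we mean just $\Delta\ge0$. In that case the actions can drift quickly, as for $h_0=0$. So for $p=\infty$ we make no claims about the actions, and we follow a trajectory only while it stays in $B_{R+\sigma/4}\times\T^d$. We set
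\[
\theta=\frac p{2(p-1)}\in[\tfrac12,1],\qquad\text{with $\theta=\tfrac12$ for $p=\infty$.}
\]

\begin{thm}[Nekhoroshev theorem without twist]\label{Thm:main}
Let $h_0$ be convex of order $p\in[2,\infty]$ and
\[
\alpha=\frac{\theta^{\lfloor(d-1)/2\rfloor}}{2(d+1)}.
\]
There are $c_1,c_2,c_3>0$ such that every trajectory with $I_0\in B_R$ satisfies
\[
|\omega(I_n)-\omega(I_0)|\le c_1\eps^{\alpha},\qquad |I_n-I_0|\le c_1\eps^{\alpha/(p-1)}
\]
for $0\le n\le c_2\exp(c_3\eps^{-\alpha})$.
\end{thm}

For $p=2$ this is the main theorem of \cite{GV}. For $p>2$ and $d\ge2$ both exponents are larger than those in \eqref{Eq:steep}. For instance, four-dimensional maps keep the time exponent $1/6$ for every convex $h_0$.

Next we ask for the best exponents. Given $d$ and $p$, call a pair of positive numbers $(\alpha,\beta)$ \emph{admissible for the actions} if every family \eqref{Eq:map} with $h_0$ convex of order $p$ has constants $c_1,c_2,c_3>0$ such that
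\[
|I_n-I_0|\le c_1\eps^\beta\qquad\text{for } I_0\in B_R,\quad 0\le n\le c_2\exp(c_3\eps^{-\alpha}).
\]
Pairs \emph{admissible for the frequencies} are defined in the same way with $|\omega(I_n)-\omega(I_0)|$. Let $\beta_I$ and $\beta_\omega$ be the suprema of $\beta$ over these two sets of pairs, and let $\alpha_*$ be the supremum of $\alpha$ over the second set. For finite $p$ the first set gives the same $\alpha_*$, because \eqref{Eq:order} implies
\begin{equation}\label{Eq:holder}
\nu|I'-I|^{p-1}\le|\omega(I')-\omega(I)|\le C|I'-I|.
\end{equation}

\begin{thm}[optimal confinement exponents]\label{Thm:radius}
For every $d\ge1$ and every even $p\ge2$,
\[
\beta_I=\frac1p\,\theta^{\lfloor d/3\rfloor},\qquad
\beta_\omega=\frac12\,\theta^{\lfloor(d-1)/3\rfloor}.
\]
For $p=\infty$ we have $\beta_\omega=2^{-\lceil d/3\rceil}$.
\end{thm}

\begin{thm}[time exponent]\label{Thm:time}
There is an absolute constant $c>0$ such that, if $d\ge5$ and $p\ge4$ is even or infinite, then
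\[
c\,d^{-4/3}\theta^{d/3}\le\alpha_*\le\frac{\theta^{\lfloor(d-2)/3\rfloor}}{2(d-3)}.
\]
\end{thm}

Thus the exponential dependence on the dimension is unavoidable, and $\alpha_*^{1/d}\to\theta^{1/3}$ as $d\to\infty$. For finite $p$ our examples have a polynomial $h_0$ of degree $p$. In particular, for $d\ge8$ the classical time exponent $\frac1{2(d+1)}$ fails for some strictly convex quartic polynomials.

\section{Elementary bounds and outline of the proof}\label{Se:strategy}

We use the following suspension theorem, which needs no non-degeneracy of $h_0$ (see also \cite{LMS}).

\begin{thm}[Kuksin and P\"oschel \cite{KP}]
On $B_{R+\sigma/2}\times\T^d$ the map $F_\eps$ is the time-one map of a real-analytic Hamiltonian $h_0(I)+f(I,\varphi,t)$ of period one in $t$. Moreover $|f|\le C\eps$ on a complex neighbourhood of $B_{R+\sigma/2}\times\T^{d+1}$, where $C$ and the neighbourhood do not depend on $\eps$.
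\end{thm}

Let $E$ be the action conjugate to $t$, and put
\[
Y=(I,E),\qquad \phi=(\varphi,t),\qquad h(Y)=h_0(I)+E,\qquad \Omega=h'=(\omega,1).
\]
We study the autonomous Hamiltonian $h+f$. The quantity $\Delta(Y',Y)=h(Y')-h(Y)-\Omega(Y)\cdot(Y'-Y)$ equals $\Delta(I',I)$. The letters $C,c$ denote positive constants independent of $\eps$, of the trajectory and of the cutoff $K$ introduced below. We write $\osc$ for the diameter of the set of values of a function. A set of real points $Y$ \emph{has size $O(s)$} if
\[
\osc\omega\le Cs\quad\text{and}\quad\osc I\le Cs^{2/p}
\]
on this set. For $p=\infty$ the second condition is empty.

\begin{lemma}[bounds from convexity]\label{Le:convex}
The following statements hold for real points with $I\in B_{R+\sigma/2}$.
\begin{enumerate}[(a)]
\item If $\Delta(Y',Y)\le Cs^2$, then $\{Y,Y'\}$ has size $O(s)$.
\item If $|h(Y')-h(Y)|\le C\eps$ and $\Omega(Y)\cdot(Y'-Y)\ge-Cs|Y'-Y|$ with $s\ge\sqrt\eps$, then $\{Y,Y'\}$ has size $O(s^\theta)$.
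\item If $Q$ is a compact convex set with centroid $Y_Q$ and $D=\osc_Qh$, then $\Delta(Y,Y_Q)\le CD$ on $Q$. Hence $Q$ has size $O(\sqrt D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound for $I$ is \eqref{Eq:order}. The bound for $\omega$ is a standard fact of convex analysis. Let $v=\omega(I')-\omega(I)$. For a small constant $c$, Taylor's formula gives
\[
0\le\Delta(I'-cv,I)\le\Delta(I',I)-\tfrac12c|v|^2.
\]

(b) We may assume $s\le1$. The first hypothesis gives $|Y'-Y|\le C(|I'-I|+\eps)$. So $\Delta=\Delta(Y',Y)$ satisfies $\Delta\le C\eps+Cs\Delta^{1/p}$, and $\Delta\le C(\eps+s^{2\theta})\le Cs^{2\theta}$.

(c) If $Y\in Q$, then $Y_Q-(Y-Y_Q)/(d+1)\in Q$. Since $h$ lies above its tangent plane at $Y_Q$, we get $-\Omega(Y_Q)\cdot(Y-Y_Q)\le(d+1)D$.
\end{proof}

The plan is as follows. Up to small errors, a piece of a trajectory lies on a level set of $h$ and in a plane spanned by the resonances it meets. By part (b), a piece which comes within a distance $s$ of their intersection has size $O(s^\theta)$. Applied directly, this would cost a factor $\theta$ in the exponent for each new resonance. We do better by choosing the time at which the distance is measured, and lose $\theta$ only once for every two resonances. The next improvement uses that a convex hypersurface has essentially one point with a given outward normal. This reduces the loss to one factor for every three resonances, at the price of counting the rational normals. Double resonances, where this last induction starts, need a separate argument.

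\section{Averaging along a trajectory}\label{Se:averaging}

Fix $\alpha_0\in(0,1)$ and let $\eps^{-\alpha_0}\le K\le\eps^{-1}$. Then any fixed power of $1/\eps$ can be absorbed into $\e^{-cK}$. A \emph{pseudo-orbit} is a real $C^1$ curve which satisfies Hamilton's equations with an error $O(\e^{-cK})$. The next lemma and its proof are those of P\"oschel's normal form lemma \cite{Pos}, adapted to an arbitrary norm on the actions.

Let $\|\cdot\|$ be a norm on $\C^{d+1}$, invariant under conjugation, with $c|v|\le\|v\|\le C|v|/\eps$. Given a curve $Y(t)$ on a compact interval $J$, let $U_\varrho$ be its complex $\varrho$-neighbourhood in this norm. We assume that $U_1$ lies in the domain of $h$. For a fixed small $r_0>0$ put
\[
|g|_\varrho=\sum_{k\in\Z^{d+1}}\e^{\varrho r_0|k|}\sup_{U_\varrho}|g_k|,
\qquad\text{where } g=\sum_k g_k(Y)\e^{2\pi ik\cdot\phi}.
\]
The \emph{spectrum} of $g$ is the set of $k$ with $g_k\ne0$.

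\begin{lemma}[averaging]\label{Le:averaging}
Let $V\subset\Gamma$ be subspaces of $\R^{d+1}$. Let $f$ be real-analytic with spectrum in $\Gamma$ and $|f|_1\le C\eps$, and let $(Y,\phi)$ be a pseudo-orbit of $h+f$ on $J$. Suppose that $\|k\|\le|k|/w$ for $k\in\Gamma$, and that
\[
|k\cdot\Omega|\ge\lambda\quad\text{on $U_1$ for all integer $k\in\Gamma\setminus V$ with $|k|\le K$.}
\]
If $\lambda w\ge C_1K\eps$ and $|J|\le\e^{c_0K}$, for suitable constants $C_1$ and $c_0$, then the following hold.
\begin{enumerate}[(a)]
\item There are $g$ with spectrum in $V$ and $|g|_{1/2}\le C\eps$, and a pseudo-orbit $(Y',\phi')$ of $h+g$ on $J$ with $\|Y'-Y\|\le1/8$.
\item There is a continuous curve $\bar Y$ in a translate of $V$ with $\|\bar Y-Y\|\le1/4$ and $\osc_Jh(\bar Y)\le C\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For functions with spectrum in $\Gamma$, Cauchy's estimate in the directions of $\Gamma$ gives
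\[
|\{u,\chi\}|_\varrho\le\frac C{w\delta\delta'}|u|_{\varrho+\delta'}|\chi|_{\varrho+\delta}.
\]
Let $\delta'\ge\delta$ and $|\chi|_{\varrho+\delta}\le cw\delta^2$. The real flow $\Phi^t$ of $\chi$ moves $Y$ by at most $C|\chi|_{\varrho+\delta}/(w\delta)$ for $|t|\le1$. In the $j$th term of the Lie series for $u\circ\Phi^t$, estimate the first bracket at the level $\varrho+\delta/2$ and lose $\delta/(2j)$ in each of the others. The series converges, and its sum satisfies
\begin{equation}\label{Eq:lie}
|u\circ\Phi^t-u|_\varrho\le\frac C{w\delta\delta'}|u|_{\varrho+\delta'}|\chi|_{\varrho+\delta}.
\end{equation}

We transform $h+g_j+f_j$ step by step, starting from $g_0=0$ and $f_0=f$ (here the index counts the steps). Write $f_j=f^V+f^{\le}+f^>$, where $f^V$ contains the harmonics in $V$ and the others are divided according to whether $|k|\le K$. Solve $\{h,\chi_j\}=-f^\le$ term by term, so that $|\chi_j|\le|f_j|/\lambda$. The time-one map $\Phi_j$ of $\chi_j$ gives $g_{j+1}=g_j+f^V$ and
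\[
f_{j+1}=f^>+(g_j+f_j)\circ\Phi_j-(g_j+f_j)-\int_0^1\bigl(f^\le\circ\Phi_j^t-f^\le\bigr)\,dt.
\]
In the first step take $\delta=1/4$. For large $C_1$ we obtain $|g_1|_1\le C\eps$ and $|f_1|_{3/4}\le\eps/K$.

Then make $\lfloor r_0K/8\rfloor$ steps with $\delta=2/(r_0K)$. Assume inductively that $|f_j|\le2^{1-j}\eps/K$ and $|g_j-g_1|\le2\eps/K$ at the current level. Then $|\chi_j|\le C2^{-j}w\delta^2/C_1$. Apply \eqref{Eq:lie} with $\delta'=1/4$ to $g_1$ and with $\delta'=\delta$ to the other terms. At the next level we get
\[
|f_{j+1}|\le\Bigl(\e^{-2}+\frac{CK\eps}{\lambda w}\Bigr)|f_j|\le\tfrac12|f_j|,
\]
which closes the induction. The final remainder is $O(\e^{-cK})$ at the level $1/2$.

Together the flows move $Y$ by at most $C/K$. So the inverse of $\Psi=\Phi_0\circ\Phi_1\circ\cdots$ is defined along the pseudo-orbit. The functions $u_j=\Phi_0\circ\dots\circ\Phi_j-\mathrm{id}$ have spectrum in $\Gamma$ and satisfy
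\[
u_j=u_{j-1}\circ\Phi_j+\int_0^1X_{\chi_j}\circ\Phi_j^t\,dt,
\]
where $X_{\chi_j}$ is the Hamiltonian vector field. By \eqref{Eq:lie}, $|u_j|\le(1+C2^{-j})|u_{j-1}|+\eps^{-C}$. Hence the derivative of $\Psi$ is bounded by a power of $1/\eps$ at real points over $U_{1/4}$. The same is true of its inverse, because $\Psi$ is symplectic. Therefore $\Psi^{-1}(Y,\phi)$ is a pseudo-orbit of $h+g$, where $g$ is the last $g_j$. This proves (a).

Along this pseudo-orbit, $h+g$ and the component of $Y'$ orthogonal to $V$ have derivatives $O(\e^{-cK})$. For $c_0<c/2$ we obtain (b) by projecting $Y'$ onto the translate of $V$ through its initial point.
\end{proof}

\section{Long term stability without twist}\label{Se:stability}

\subsection{Resonances met by a trajectory}

Let $C_0\sqrt\eps\le\mu\le1$, where $C_0$ is a large constant. Fix an orbit of $h+f$ on $[0,T]$ with $T\le\e^{c_0K}$ and $I(t)\in B_{R+\sigma/3}$, and write $\Omega(t)=\Omega(Y(t))$. An integer vector $k$ is \emph{active} at time $t$ if
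\[
|k|\le K\quad\text{and}\quad|k\cdot\Omega(t)|<K\mu.
\]
For a compact interval $J\subset[0,T]$ let $V_J$ be the real span of the vectors which are active somewhere in $J$. We call $\dim V_J$ the \emph{rank} of $J$. Lemma~\ref{Le:averaging} applies with $\Gamma=\R^{d+1}$, $\|v\|=|v|/\sqrt\eps$, $w=\sqrt\eps$ and $\lambda=K\mu/2$. It gives a curve $\bar Y$ on $J$ such that
\begin{equation}\label{Eq:plane}
\bar Y(t)-\bar Y(t')\in V_J,\qquad|\bar Y-Y|\le\sqrt\eps,\qquad\osc_Jh(\bar Y)\le C\eps.
\end{equation}

As in \cite{Pos}, we weight resonances by covolumes. Suppose that $V$ is spanned by integer vectors of length at most $K$. Let $|V|$ be the covolume of $V\cap\Z^{d+1}$, let $\pi_V$ be the orthogonal projection onto $V$, and put
\[
N(V)=K^{\dim V}/|V|,\qquad N(0)=1.
\]
Then $1\le N(V)\le K^{\dim V}$. Let $V'=V+\R k$, where $k\notin V$ is an integer vector with $|k|\le K$ and $|k\cdot\Omega|\le K\mu$. With $k^\perp=k-\pi_Vk$ we have $|V'|\le|V|\,|k^\perp|$ and
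\[
|\pi_{V'}\Omega|\le|\pi_V\Omega|+\frac{K\mu+K|\pi_V\Omega|}{|k^\perp|}.
\]
Since $|k^\perp|\le K$, it follows that
\begin{equation}\label{Eq:add}
N(V')\ge N(V),\qquad\frac{|\pi_{V'}\Omega|}{N(V')}\le\frac{2|\pi_V\Omega|+\mu}{N(V)}.
\end{equation}

Write $N_J$ and $\pi_J$ when $V=V_J$. Let $\rho_j$ and $\xi_j$ be the least numbers, not smaller than $\mu$, such that
\[
\osc_J\omega\le N_J\rho_j,\qquad\max_J|\pi_J\Omega|\le N_J\xi_j
\]
for all intervals $J$ of rank at most $j$. Put $\rho_{-1}=\mu$.

\begin{lemma}[induction on the rank]\label{Le:rank}
Let $J$ have rank $j$.
\begin{enumerate}[(a)]
\item We have $\xi_j\le C\rho_{j-1}$. If $j\ge1$, then $\min_J|\pi_J\Omega|\le CN_J\rho_{j-2}$.
\item The set $Y(J)$ has size $O(\sqrt\eps)$ if $j\le1$, and size $O((N_J\rho_{j-2})^\theta)$ if $j\ge2$.
\item If $3\le j\le d$, then $Y(J)$ is a union of at most $CK^{d^2}$ sets of size $O((K^d\rho_{j-3})^\theta)$.
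\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge1$ and $t\in J$. If the vectors active at $t$ span $V_J$, put $J_t=\{t\}$ and $V_t=0$. Otherwise let $J_t\ni t$ be a maximal compact subinterval of $J$ of rank less than $j$, and put $V_t=V_{J_t}$. Such an interval exists because activity is an open condition.

In both cases $J_t$ has an end point $t'$ such that $V_J$ is spanned by $V_t$ and some integer vectors with $|k|\le K$ and $|k\cdot\Omega(t')|\le K\mu$. Add these vectors to $V_t$ one at a time. By \eqref{Eq:add}, each space $W$ obtained in this way satisfies
\begin{equation}\label{Eq:flag}
N(W)\ge N(V_t),\qquad|\pi_W\Omega(t')|\le CN(W)\,\xi_{\dim V_t}.
\end{equation}

(a) For $W=V_J$ we get $|\pi_J\Omega(t')|\le CN_J\xi_{j-1}$. Also $|\Omega(t)-\Omega(t')|\le N_J\rho_{j-1}$. Since $t$ and $J$ are arbitrary, $\xi_j\le C(\xi_{j-1}+\rho_{j-1})$. As $\xi_0=\mu$, induction gives $\xi_j\le C\rho_{j-1}$ for all $j$. The bound at $t'$ then gives the second claim.

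(b) If $j\le1$, then $\bar Y(J)$ is a segment, and we use Lemma~\ref{Le:convex}(c). If $j\ge2$, we use Lemma~\ref{Le:convex}(b) for the curve $\bar Y$, taking the first point at the time where $|\pi_J\Omega|$ is minimal. By \eqref{Eq:plane} the bounds pass from $\bar Y$ to $Y$.

(c) Put $s=K^d\rho_{j-3}$. By (b), every $Y(J_t)$ has size $O(s^\theta)$. We claim that there are a time $t''\in J_t$ and a hyperplane $W$ of $V_J$, spanned by integer vectors of length at most $K$, such that
\[
|\pi_W\Omega(t'')|\le Cs.
\]
If $\dim V_t\le j-2$, this follows from \eqref{Eq:flag} and (a) with $t''=t'$. If $\dim V_t=j-1$, take $W=V_t$ and apply the second claim of (a) to $J_t$.

Let $\bar Y$ be the curve \eqref{Eq:plane} for the whole of $J$. Label $t$ by a unit vector $u\in V_J$ such that $u\perp W$ and $u\cdot\Omega(\bar Y(t''))\ge0$. There are at most $CK^{(d+1)(d-1)}$ labels. Suppose that $t_1$ and $t_2$ have the same label $u$, and hence the same $W$. Put $Y_i=\bar Y(t_i'')$, and number the points so that $u\cdot(Y_2-Y_1)\ge0$. Since $Y_2-Y_1\in V_J$,
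\[
\Omega(Y_1)\cdot(Y_2-Y_1)\ge\pi_W\Omega(Y_1)\cdot(Y_2-Y_1)\ge-Cs|Y_2-Y_1|.
\]
By Lemma~\ref{Le:convex}(b), $\{Y_1,Y_2\}$ has size $O(s^\theta)$. Therefore the points $Y(t)$ with a given label form a set of size $O(s^\theta)$.
\end{proof}

If a connected set is covered by finitely many sets, its diameter is at most the sum of their diameters. So the lemma gives
\begin{align}
\rho_0,\rho_1\le C\mu,\qquad \rho_j&\le C\rho_{j-2}^\theta&&(2\le j\le d),\label{Eq:two}\\
\rho_j&\le CK^{d^2+d}\rho_{j-3}^\theta&&(3\le j\le d).\label{Eq:three}
\end{align}

\subsection{Double resonances}

For rank two, Lemma~\ref{Le:rank} loses a factor $\theta$ which is not present in the dynamics. We remove it by a second averaging, in a domain adapted to the shape of the trajectory.

\begin{lemma}\label{Le:double}
Let $\mu=K^2\sqrt\eps$. If $J$ has rank two, then $Y(J)$ has size $O(K^5\sqrt\eps)$.
\end{lemma}

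\begin{proof}
Let $V=V_J$, let $Q$ be the convex hull of the plane curve $\bar Y(J)$, and put $D=\osc_Qh$. By Lemma~\ref{Le:convex}(c) it is enough to prove $D\le K^{10}\eps$. Suppose on the contrary that
\[
\tau:=\sqrt{\eps/D}<K^{-5}.
\]

\emph{An adapted norm.} By \eqref{Eq:plane}, $Q$ is not a segment. Take a diameter of the curve, and a point of the curve farthest from the line containing it. They define orthogonal vectors $v_1,v_2\in V$ with $|v_2|\le|v_1|\le C$, and coordinates $\zeta\mapsto Y_*+\zeta_1v_1+\zeta_2v_2$ with the following properties. We have $Q\subset[0,1]\times[-1,1]$, and the curve passes through $(0,0)$, $(1,0)$ and a point with $\zeta_2=1$.

On $Q$ we have $\osc h=D$ and $\osc\Omega\le C\sqrt D$. Since $D^{-\alpha_0}\le K$, Lemma~\ref{Le:twoconst} gives
\begin{equation}\label{Eq:complexQ}
\osc h\le CKD,\qquad\osc\Omega\le CK\sqrt D
\end{equation}
on a complex $c$-neighbourhood of $Q$ in the coordinates $\zeta$. Define a norm on $\C^{d+1}$ by
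\[
\|v\|_Q=\min\bigl\{|\zeta|+|v'|/\sqrt D:\ v=\zeta_1v_1+\zeta_2v_2+v',\ \zeta\in\C^2,\ v'\in\C^{d+1}\bigr\},
\]
and let $\|\cdot\|^*$ be its dual. Then $\|v\|_Q\le|v|/\sqrt D$ for all $v$, and $\|k\|_Q\le|k|/|v_2|$ for $k\in V$.

Let $Y\in Q$ and $\|v\|_Q\le c$. By \eqref{Eq:complexQ}, Cauchy's estimate in $\zeta$ and Taylor's formula in $v'$,
\[
|h(Y+v)-h(Y)-\Omega(Y)\cdot v|\le CKD.
\]
Another use of Cauchy's estimate shows that
\begin{equation}\label{Eq:lip}
\|\Omega(Y')-\Omega(Y'')\|^*\le CKD\,\|Y'-Y''\|_Q
\end{equation}
for points within $\|\cdot\|_Q$-distance $c/2$ of $Q$. Note that $\|\bar Y-Y\|_Q\le\tau$ on $J$.

\emph{A point where the resonance is at most simple.} The function $h$ is convex and is constant up to $C\eps$ on the curve. So $v_1\cdot\Omega\le C\eps$ at $(0,0)$ and $v_1\cdot\Omega\ge-C\eps$ at $(1,0)$. Hence there is $t_0\in J$ such that $\Omega_0=\Omega(\bar Y(t_0))$ satisfies $|v_1\cdot\Omega_0|\le C\eps$. The maximum of $h$ over $Q$ is attained on the curve, so
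\begin{equation}\label{Eq:depth}
D-C\eps\le h(\bar Y(t_0))-\min_Qh\le\max_{Y\in Q}\,\Omega_0\cdot(\bar Y(t_0)-Y).
\end{equation}
It follows that $|v_2\cdot\Omega_0|\ge D/3$, and thus $|\pi_V\Omega_0|\ge D/(3|v_2|)$.

Two independent integer vectors span a parallelogram of area at least one. If they lie in $V$ and have length at most $K$, one of them therefore satisfies $|k\cdot\Omega_0|\ge|\pi_V\Omega_0|/(2K)$. So there is a subspace $V'\subset V$ with $\dim V'\le1$ such that
\begin{equation}\label{Eq:second}
|k\cdot\Omega_0|\ge\frac D{6K|v_2|}\qquad\text{for integer }k\in V\setminus V',\ |k|\le K.
\end{equation}

\emph{Two averagings.} Let $J'\ni t_0$ be the maximal subinterval of $J$ on which $\|\Omega(t)-\Omega_0\|^*\le D/K^3$. Consider complex points within $\|\cdot\|_Q$-distance $\tau$ of $Y(t)$, $t\in J'$. By \eqref{Eq:lip}, at such points
\[
|\Omega-\Omega(t)|\le CK\sqrt\eps\le\mu/2,\qquad\|\Omega-\Omega_0\|^*\le2D/K^3.
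\]
By the first bound, Lemma~\ref{Le:averaging}(a) applies on $J'$ to the pair $V\subset\R^{d+1}$, with the norm $\|\cdot\|_Q/\tau$, $w=\sqrt\eps$ and $\lambda=K\mu/2$. We then apply Lemma~\ref{Le:averaging}(b) to the resulting pseudo-orbit and the pair $V'\subset V$, with the norm $4\|\cdot\|_Q/\tau$ and $r_0/2$ in place of $r_0$. By the second bound and \eqref{Eq:second} we can take
\[
w=\frac{\tau|v_2|}4,\qquad\lambda=\frac D{12K|v_2|},\qquad\text{so that}\quad\lambda w=\frac\eps{48K\tau}\ge\frac{K^4\eps}{48}.
\]
We obtain a curve $\tilde Y$ on $J'$ which lies on a line and satisfies $\|\tilde Y-Y\|_Q\le\tau$ and $\osc h(\tilde Y)\le C\eps$.

Let $Y_c$ be the midpoint of the segment $\tilde Y(J')$. For real $v$ with $\|v\|_Q\le\tau$, Lemma~\ref{Le:convex}(c) and \eqref{Eq:lip} give
\[
0\le\Delta(\tilde Y-v,Y_c)\le C\eps-(\Omega(\tilde Y)-\Omega(Y_c))\cdot v+CKD\tau^2.
\]
Since $\eps=D\tau^2$, we get $\|\Omega(\tilde Y)-\Omega(Y_c)\|^*\le CKD\tau$. Together with \eqref{Eq:lip} this gives $\|\Omega(t)-\Omega_0\|^*\le CD/K^4$ on $J'$. By maximality $J'=J$.

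Finally, convexity implies that for all $t\in J$
\[
\Omega_0\cdot(\bar Y(t_0)-\bar Y(t))\le\Omega(\bar Y(t))\cdot(\bar Y(t_0)-\bar Y(t))+CD/K^4\le C\eps+CD/K^4.
\]
This bound extends to the convex hull $Q$ and contradicts \eqref{Eq:depth}.
\end{proof}

\subsection{Proof of the stability estimates}

Suppose that
\begin{equation}\label{Eq:barrier}
K^{d+1}\rho_{d-1}\le c
\end{equation}
with a small constant $c$. Since $|\Omega|\ge1$, Lemma~\ref{Le:rank}(a) shows that $[0,T]$ does not have rank $d+1$. We claim that
\begin{equation}\label{Eq:freq}
\osc_{[0,T]}\omega\le CK^d\rho_{d-1}\le C/K.
\end{equation}
If the rank is less than $d$, this holds by the definition of $\rho_{d-1}$. If it equals $d$, then Lemma~\ref{Le:rank}(a) shows that $\Omega(t)$ stays within $CK^d\rho_{d-1}$ of a fixed line through the origin. The claim follows because $\Omega$ is bounded and its last component is one.

For finite $p$, \eqref{Eq:holder} and \eqref{Eq:freq} prevent an orbit starting in $B_R$ from reaching the boundary of $B_{R+\sigma/3}$. So we can take $T=\e^{c_0K}$. For $p=\infty$ we stop earlier if the trajectory of the map leaves $B_{R+\sigma/4}$. It remains to choose $K$ and $\mu$.

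\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $\alpha_0=\alpha/2$ and $\mu=C_0\sqrt\eps$. By \eqref{Eq:two}, $\rho_{d-1}\le C\eps^{(d+1)\alpha}$. Thus \eqref{Eq:barrier} holds when $K$ is a small constant multiple of $\eps^{-\alpha}$. Now use \eqref{Eq:freq} and \eqref{Eq:holder}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{Thm:radius} and~\ref{Thm:time}]
Take $K=\eps^{-\alpha}$ with $0<\alpha<1/4$, $\alpha_0=\alpha$ and $\mu=K^2\sqrt\eps$. By Lemma~\ref{Le:double}, $\rho_2\le CK^5\sqrt\eps$. Then \eqref{Eq:three} gives
\begin{equation}\label{Eq:rho}
\rho_j\le CK^A\eps^{\frac12\theta^{\lfloor j/3\rfloor}}\quad(0\le j\le d),\qquad A=5+(d^2+d)\sum_{i=0}^{d-1}\theta^i.
\end{equation}
So \eqref{Eq:barrier} holds for all small $\alpha$. We estimate the frequencies by \eqref{Eq:freq}, and the actions by Lemmas~\ref{Le:rank} and~\ref{Le:double} applied to $[0,T]$:
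\[
\osc\omega\le CK^{A+d}\eps^{\frac12\theta^{\lfloor(d-1)/3\rfloor}},\qquad
\osc I\le CK^{A+d^2+d}\eps^{\frac1p\theta^{\lfloor d/3\rfloor}}.
\]
Letting $\alpha\to0$, we obtain the lower bounds of Theorem~\ref{Thm:radius}. They hold for all $p\in[2,\infty]$.

Now let $p\ge4$. Then $\frac12\le\theta\le\frac23$ and $A\le11d^2$. For $d\le14$ the lower bound of Theorem~\ref{Thm:time} follows from Theorem~\ref{Thm:main}. For $d\ge15$ let $i$ be the least integer with $\theta^i\le1/d$. Then $\theta^i\ge1/(2d)$ and $j=d-1-2i\ge0$. Use \eqref{Eq:rho} for $\rho_j$, and then \eqref{Eq:two} $i$ times. Since $i+\lfloor j/3\rfloor\le(d+i)/3$, we get
\[
\rho_{d-1}\le C\rho_j^{\theta^i}\le CK^{11d}\eps^{\gamma},\qquad\gamma=\tfrac12(2d)^{-1/3}\theta^{d/3}.
\]
Hence \eqref{Eq:barrier} holds for $\alpha=\gamma/(13d)$. By \eqref{Eq:freq} the pair $(\alpha,\alpha)$ is admissible for the frequencies.
\end{proof}

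\section{Drifting trajectories}\label{Se:examples}

This section proves the upper bounds. We first show that a horseshoe can steer the actions along a resonant polygonal line, and then we construct suitable lines. The idea of driving the actions by symbolic dynamics comes from \cite{Moeckel,MS}. Frequency vectors whose components live on a hierarchy of scales were used for optimal diffusion times in \cite{Bessi,Zhang}.

Let $p\ge4$ be even. All objects depend on a small parameter $\delta$, which will be of order $\sqrt\eps$. A quantity is \emph{polynomially bounded} if it is at most a fixed power of $1/\delta$. We write $O(\delta^\infty)$ for quantities smaller than every power of $\delta$. The number $K$ is a positive power of $1/\delta$. By a \emph{path} we mean a polygonal line in a fixed bounded set, with a polynomially bounded number of sides of the form
\[
\{Y+tk:0\le t\le t_1\},\qquad t_1\le1.
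\]
The vector $k\ne0$ is the \emph{direction} of the side.

\subsection{Steering by a horseshoe}

\begin{thm}[shadowing of a resonant path]\label{Thm:shadow}
Let $d\ge3$, $Y=(I,E)\in\R^{d-2}\times\R$ and $H(Y)=H_0(I)+E$, where $H_0$ is a polynomial of degree at most $p$ with bounded coefficients. Consider a path with directions $k\in\Z^{d-1}$, $|k|\le CK$, which has the following properties.
\begin{enumerate}[(i)]
\item On the path $\osc H=o(\delta^{2\theta})$. On the sides with direction $k$ we have $k\cdot H'=o(\delta)$, uniformly in $k$.
\item The directions can be divided into a bounded number of classes so that $|k'\cdot H'|\ge\delta^{1-c}$ on the sides with direction $k$, for all $k'\ne k$ in the class of $k$.
\end{enumerate}
Then for any fixed complex strip there is a real trigonometric polynomial $f$, of size $O(\delta^2)$ on this strip, such that
\[
\tfrac12x^2+\tfrac1pz^p+H(Y)+f(q,\psi,\phi)
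\]
has an orbit with $\phi(0)=0$ on which $x,z=o(1)$, and $Y$ follows the whole path with an error $O(\delta^\infty)$ in a time at most $\e^{CK}$. Here $q,\psi,\phi$ are the angles conjugate to $x,z,Y$.
\end{thm}

\begin{proof}
\emph{The horseshoe.} A \emph{symbol} $i$ is a pair consisting of a class $\mathcal K$ and a phase $\kappa\in\{0,\frac14,\frac12,\frac34\}$. Put
\[
f_i(\phi)=-\frac1{2\pi}\sum_{k\in\mathcal K}\sin2\pi(k\cdot\phi+\kappa).
\]
Allowing empty classes, we may assume that the number of symbols does not depend on $\delta$. Choose disjoint closed intervals $S_i\subset(0,\frac14)$ of length at most $\frac1{10}$. Choose a smooth periodic function $U$ such that $2q-U'(q)$ maps each $S_i$ affinely onto $[-1,1]$. Let $\chi_i(q)$ be smooth and periodic, equal to one near $S_i$ and to zero near the other intervals.

In the coordinates $q$ and $q^-=q-X$, the map $\bar X=X-U'(q)$, $\bar q=q+\bar X$ becomes
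\[
\bar q=2q-U'(q)-q^-,\qquad\bar q^-=q.
\]
Call a curve \emph{horizontal} if it is the graph of a $C^1$ function $q\mapsto q^-$ from $[0,\frac14]$ to itself with slope at most one in absolute value. On the part of a horizontal curve over $S_i$ we have $|d\bar q/dq|\ge19$, the values of $\bar q$ cover $[-1,\frac34]$, and $\bar q^-\in S_i$. So every map which is sufficiently $C^1$-close to this one has the following property:
\begin{itemize}
\item[$(*)$] on the part of a horizontal curve over any $S_i$ we have $|d\bar q/dq|\ge10$, and the image of this part contains a horizontal curve.
\end{itemize}

Let $g\ge0$ be smooth and periodic, with mean one and support in $[\ell,2\ell]+\Z$. As $\ell\to0$, the time-one map of $\frac12X^2+g(\tau)U(q)$ converges in $C^1$ to the map above, and the change of $q$ for $0\le\tau\le3\ell$ tends to zero. Fix a small $\ell$, and then a trigonometric polynomial $\hat U(q,\tau)$ sufficiently $C^2$-close to $g(\tau)U(q)$. These choices do not depend on $\delta$.

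Let $P_i(q,\psi)$ be the Fourier truncation of $\chi_i(q)g(\psi)$ at order $K$. It differs from this function by $O(\delta^\infty)$. Define
\[
f=\delta^2\hat U(q,\psi)+\eta\sum_iP_i(q,\psi)f_i(\phi),\qquad\eta=\e^{-C_2K}.
\]
If $C_2$ is large, then $f=O(\delta^2)$ on the given strip.

\emph{Iteration of curves.} Use the time $\tau=\delta t$, and put $x=\delta X$ and $z=\delta^{1/(p-1)}Z$. We omit from the equations the terms with the factor $\eta$, whose derivatives of any fixed order are at most $\eta$ times a polynomially bounded quantity. What remains is
\[
\begin{gathered}
\dot q=X,\qquad\dot X=-\partial_q\hat U,\\
\dot\psi=Z^{p-1},\qquad\dot Z=-\delta^{2-2\theta}\partial_\psi\hat U,\qquad\dot\phi=H'(Y)/\delta,\qquad\dot Y=0.
\end{gathered}
\]
Measure variations of $\mathbf w=(\psi,Z,\phi,Y)$ in the norm
\[
\|d\mathbf w\|=|d\psi|+\delta^{\theta-1}|dZ|+\eta^{-1/4}|d\phi|+\eta^{-1/2}|dY|.
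\]
For bounded $Z$ and $Y$, the full variational equations then give
\begin{equation}\label{Eq:variation}
\|d\dot{\mathbf w}\|\le C\delta^{1-\theta}\bigl(|dq|+\|d\mathbf w\|\bigr).
\end{equation}
Put $\lambda=\delta^{(1-\theta)/2}$. Call a curve in the phase space \emph{good} if it is a graph over a horizontal curve, $\|d\mathbf w/dq\|\le\lambda$, and $\psi$ is within $\lambda$ of an integer. We start with the good curve on which $q^-=\psi=0$, $\phi=0$, $Z=1$ and $Y$ is the first point of the path. Assume for the moment that $Y$ stays within $\delta^2/K$ of the current side of the path. Then conservation of energy and (i) give $Z=1+o(1)$, uniformly in time.

Given a good curve and a symbol $i$, let the part over $S_i$ flow until one chosen point reaches the next integer value of $\psi$. This takes a time $\tau_1=1+o(1)$. By \eqref{Eq:variation}, $\|d\mathbf w/dq\|\le2\lambda$ during this step, where $q$ is the initial parameter. Hence $(q,X)$ evolve as for the Hamiltonian $\frac12X^2+\hat U(q,\tau)$, up to an error $o(1)$ in $C^1$. By $(*)$, the image contains a good curve. We can therefore prescribe the symbols one after another, and every point of the last curve comes from an orbit which visits all the earlier curves.

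\emph{Choice of the symbols.} During one step $Y$ changes by an exponentially small amount, so $\phi(\tau)=\phi(0)+\tau H'(Y(0))/\delta+O(\delta^\infty)$. Whenever $g(\psi)\ne0$, the angle $q$ is close to $S_i$. Thus a step with the symbol $(\mathcal K,\kappa)$ changes $Y$ by
\[
\frac\eta\delta\Bigl(\sum_{k'\in\mathcal K}k'\int_0^{\tau_1}g(\psi(\tau))\cos2\pi(k'\cdot\phi(\tau)+\kappa)\,d\tau+O(\delta^\infty)\Bigr).
\]
Let $k$ be the direction of the current side, and let $\mathcal K$ be its class. The function $g(\psi(\tau))$ vanishes near the ends of the step, and its derivatives of each fixed order are bounded. By (ii) and repeated integration by parts, the terms with $k'\ne k$ contribute $O(\delta^\infty)$. By (i) and the definition of a good curve, $k\cdot\phi$ is constant up to $o(1)$, both in time and along the curve. So we can choose $\kappa$ to keep the cosine above $2/3$. Then on each orbit the step changes $Y$ by
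\[
\frac\eta\delta\bigl(c'k+O(\delta^\infty)\bigr)\qquad\text{with some }c'\in[\tfrac12,2].
\]

Repeat this until the sum of the numbers $c'\eta/\delta$ reaches $t_1$ for one of the remaining orbits. This takes $O(\delta/\eta)$ steps. On a good curve $Y$ varies by at most $\eta^{1/2}$, so all the remaining orbits have moved by $t_1k+O(\delta^\infty)$. Now pass to the next side. The number of sides is polynomially bounded, so the accumulated error is $O(\delta^\infty)$. By induction over the steps this justifies our assumption on $Y$. The total time is at most $\e^{CK}$.
\end{proof}

\subsection{Construction of resonant paths}

Let $H$ be a polynomial of degree at most $p$ with bounded coefficients, let $\mathcal L$ be a lattice, and let $s$ be a positive power of $\delta$. An \emph{$(s,D)$-path} for $H$ is a path with bounded directions $k\in\mathcal L$, on which $\osc H=O(D)$, and such that $k\cdot H'=O(s)$ on the sides with direction $k$.

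In the next lemma we add variables. The new lattice may be any lattice which projects onto $\mathcal L$ and contains the unit vectors of the new coordinates.

\begin{lemma}[lifting of paths]\label{Le:lift}
\leavevmode
\begin{enumerate}[(a)]
\item An $(s,s^{2\theta})$-path for $H$ is the projection of an $(s,s^2)$-path for $\tilde H=H+\frac1pz^p$.
\item An $(s,s^2)$-path for $H$ is the projection of an $(s^{1/\theta},s^2)$-path for
\[
\tilde H=H+\tfrac12(u+\vartheta y)^2+\tfrac1py^p,\qquad\vartheta=s^{1-2/p}.
\]
\end{enumerate}
On the new path the new variables are $o(1)$, and the derivatives of $\tilde H$ with respect to them are $O(s)$. Its directions are one lift of each old direction, and the new unit vectors with both signs.
\end{lemma}

\begin{proof}
In both cases cut the sides into pieces with $t_1\le s^2$.

(a) Let $H_1$ be the maximum of $H$ on the path plus $s^{2\theta}$. Define $z(Y)>0$ by $H(Y)+z(Y)^p/p=H_1$. Then $z(Y)^{p-1}$ lies between two positive multiples of $s$. Lift each direction $k$ to $\tilde k$ with $0\le\tilde k_z<1$. Starting from $(Y,z(Y))$, traverse a piece in the direction $\tilde k$, and then move along the $z$-axis back to the graph of $z(Y)$. On both sides the derivative of $\tilde H$ in the direction of motion is $O(s)$. The first side changes $\tilde H$ by $O(s^3)$, and the second restores it monotonically.

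(b) Lift $k$ to $\tilde k$ with $1\le\tilde k_u<2$ and $0\le\tilde k_y<1$. At $u=0$ we have
\[
\tilde k\cdot\tilde H'=k\cdot H'(Y)+\tilde k_u\vartheta y+\tilde k_y(\vartheta^2y+y^{p-1}).
\]
The derivative of this expression in $y$ is at least $\vartheta$. So it vanishes at some $y_*=O(s/\vartheta)=O(s^{2/p})$. Starting from $u=y=0$, replace each piece by four sides: move $y$ to $y_*$, traverse the piece in the direction $\tilde k$, return $y$ to zero, and return $u$ to zero.

Throughout, $u=O(s^2)$ and $y=O(s^{2/p})$. Hence $\tilde H-H=O(s^2)$, $\partial_u\tilde H=O(s)$ and
\[
\partial_y\tilde H=\vartheta(u+\vartheta y)+y^{p-1}=O(s^{2-2/p})=O(s^{1/\theta}).
\]
On the second and fourth sides the derivative in the direction of motion is $O(s^2)$.
\end{proof}

Applying (a) and then (b) turns an $(s,s^{2\theta})$-path into one of the same type with $s^{1/\theta}$ in place of $s$. We call this a \emph{round}. It uses three new variables, in agreement with \eqref{Eq:three}. Spare variables can always be absorbed by further applications of (a).

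\textbf{Paths for the radius.} Let $m\ge1$ and let $\kappa>0$ be small. Put $K=\delta^{-\kappa}$ and $s=\delta^{(1+\kappa)\theta^{m-1}}$, and use the standard integer lattices. The segment $0\le y\le s^{1/(p-1)}$, with the other coordinates equal to zero, is an $(s,s^{2\theta})$-path for each of the Hamiltonians
\[
\tfrac1py^p+E\qquad\text{and}\qquad\tfrac1py^p+\tfrac12\bigl(u+s^{\theta-1/(p-1)}y\bigr)^2+E.
\]
In the second case the frequency $\partial_uH$ changes by $s^\theta$. After $m-1$ rounds the parameter of the path is $\delta^{1+\kappa}$, so (i) holds. The number of directions is bounded, so (ii) holds with classes of one element. Counting the two actions added in Theorem~\ref{Thm:shadow}, we obtain orbits on which, within the time $\exp(C\delta^{-\kappa})$,
\begin{equation}\label{Eq:exradius}
\begin{aligned}
&\text{the actions change by at least }c\,\delta^{2(1+\kappa)\theta^m/p},&&\text{if }d\ge3m,\\
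&\text{the frequencies change by at least }c\,\delta^{(1+\kappa)\theta^m},&&\text{if }d\ge3m+1.
\end{aligned}
\end{equation}

\textbf{A path for the time.} Let $d\ge5$ and $m=\lfloor(d-2)/3\rfloor$. For a large integer $K$ put
\[
\delta=K^{-(d-3)/\theta^m},\qquad s=K^{-(d-2)}.
\]
Write $Y=(v,I_1,\dots,I_{d-3},E)$, and pass to the coordinates $v$ and
\[
Y_0=E+\sum_{j\ge1}K^{-j}I_j,\qquad Y_i=\sum_{j\ge i}K^{i-j}I_j\quad(1\le i\le d-3).
\]
We use the lattice which is $K^{-1}\Z^{d-1}$ in the old coordinates. It contains the unit vectors of the coordinates $Y_1,\dots,Y_{d-3}$. Its projection to the plane $(v,Y_0)$ is $K^{-1}\Z\times s\Z$.

For $H=\frac12v^2+Y_0$ there is an $(s,s^2)$-path in this plane from $v=0$ to $v=\frac14+o(1)$. Indeed, move in the direction $k_j=(1/K,-js)$ with $j=\lfloor v/(Ks)\rfloor$ and $t_1=s$, restore the value of $H$ by moving in a direction $\pm(0,s)$, and repeat. Apply Lemma~\ref{Le:lift}(b) and then $m-1$ rounds, taking the $3m-1\le d-3$ new variables among $Y_1,\dots,Y_{d-3}$. The final parameter is
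\[
s^{1/\theta^m}=\delta K^{-1/\theta^m}=o(\delta/K).
\]
After we multiply the directions by $K$, they are integer vectors in the old coordinates and (i) holds.

To check (ii), consider the directions before this multiplication. They are the lifts $\tilde k_j$ and a bounded number of others, which we put in classes of their own. On the path $\partial H/\partial Y_i=O(s)$ for $i\ge1$, so
\[
(\tilde k_{j'}-\tilde k_j)\cdot H'=(j-j')s+O(s).
\]
Divide the $\tilde k_j$ according to the residue of $j$ modulo a large constant. Then (ii) holds with the lower bound $Ks=\delta^{\theta^m}$. By Theorem~\ref{Thm:shadow}, the actions and the frequencies change by at least $c$ within the time
\begin{equation}\label{Eq:extime}
\exp\bigl(C\delta^{-\theta^m/(d-3)}\bigr).
\end{equation}

\subsection{Proof of the upper bounds}

So far the unperturbed Hamiltonian depends on $\delta$. We remove this dependence with the Baire theorem. Consider the group of invertible linear maps
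\[
L(I,E)=(MI,\ E+l\cdot I),\qquad I\in\R^{d-2}.
\]
In each of our constructions $H=H_*\circ L_\delta$, where $L_\delta$ belongs to this group and tends to the identity. Here $H_*$ does not depend on $\delta$: it is the sum of $E$ and of one monomial $I_j^2/2$ or $I_j^p/p$ for each $j$. For $L$ in a small open neighbourhood $\mathcal P$ of the identity put
\[
h_L(x,z,I)=\tfrac12x^2+\tfrac1pz^p+H_*(L(I,0)).
\]
This polynomial is convex of order $p$ on every ball. Take $R=\sigma=r=1$, with $B_R$ centred at the origin. Fix a strip so wide that, whenever $|f|\le\eps$ on it, the time-one map of $h_L+f$ has the form \eqref{Eq:map} with $a,b$ uniformly bounded on $\mathcal D_F$.

Let $(\alpha,\beta)$ be a pair of positive numbers which violates one of the claimed upper bounds. For $\beta_I$ assume $d\ge3$ and use \eqref{Eq:exradius} with $m=\lfloor d/3\rfloor$. For $\beta_\omega$ assume $d\ge4$ and use it with $m=\lfloor(d-1)/3\rfloor$. In both cases choose $\kappa$ sufficiently small. For $\alpha_*$ use \eqref{Eq:extime}.

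Let $G_N$ be the set of $L\in\mathcal P$ with the following property. There are $\eps<1/N$ and a trigonometric polynomial $f$ with $|f|\le\eps$ on the strip, such that the time-one map of $h_L+f$ has an orbit segment of length less than $N^{-1}\exp(\eps^{-\alpha}/N)$, with actions in the open unit ball, along which the relevant quantity (action or frequency) changes by more than $N\eps^\beta$.

The set $G_N$ is open, by continuous dependence on parameters. To see that it is dense, take $L\in\mathcal P$ with rational entries. The map $L^{-1}$ carries our path to a path for $H_*\circ L_\delta L$. Its directions become integer after multiplication by a fixed common denominator, and (i) and (ii) persist. Apply Theorem~\ref{Thm:shadow} and take $\eps=C\delta^2$, where $C$ depends on $L$. Rounding the final time to an integer changes the actions by $O(\eps)$. By \eqref{Eq:exradius} or \eqref{Eq:extime}, $L_\delta L\in G_N$ for small $\delta$, and $L_\delta L\to L$.

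So there is $L\in\bigcap_NG_N$. Let $h_0=h_L$. Use the corresponding maps along a sequence $\eps\to0$, and put $F_\eps=F_0$ for the other values of $\eps$. For this family no constants $c_1,c_2,c_3$ work, so $(\alpha,\beta)$ is not admissible.

A few simple cases remain. For the Hamiltonian $\sum I_j^p/p+\eps\cos2\pi\varphi_1$, the orbit starting at $I=0$, $\varphi_1=\frac14$ reaches $|I_1|\ge c\eps^{1/p}$ in a time $O(1/\eps)$. Hence $\beta_I\le1/p$. The quadratic example is convex of every order, so also $\beta_\omega\le1/2$. This settles the low dimensions and the case $p=2$. Finally, all our examples are convex, so the upper bounds for $p=\infty$ follow by letting $p\to\infty$. The proofs of Theorems~\ref{Thm:radius} and~\ref{Thm:time} are complete.\qed

\section{Final comments and open questions}\label{Se:final}

{\bf\em The exact time exponent.}
We have not determined $\alpha_*$ exactly. The bounds of Theorem~\ref{Thm:time} differ by a factor of order $d^{1/3}$, which comes from the number $K^{d^2}$ of labels in Lemma~\ref{Le:rank}(c). If this number could be replaced by $K^{O(d)}$, the two bounds would agree up to an absolute constant. We also do not claim that the suprema in Theorem~\ref{Thm:radius} are attained.

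{\bf\em The strongly convex case.}
For $p=2$, Theorem~\ref{Thm:main} reproduces the exponents of \cite{GV}, and the results of \cite{ZZ,YL} give longer stability times. The improvement obtained here concerns the orders $p>2$.

{\bf\em The nature of the examples.}
In the examples $h_0$ is fixed, while $a$ and $b$ depend on $\eps$, as the setting of \cite{GV} allows. The drift is obtained along a sequence $\eps\to0$, and the linear map $L$ is very well approximated by rational ones. An individual degenerate $h_0$ may well have better exponents than the whole class.

{\bf\em Discrete averaging.}
Our proof uses a suspension and normal forms at resonances of all multiplicities. We do not know whether the same exponents can be reached with the interpolating vector fields of \cite{GV}.

\appendix

\section{Propagation of smallness to a complex neighbourhood}

The following form of the two-constants theorem was used in Lemma~\ref{Le:double}.

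\begin{lemma}\label{Le:twoconst}
Let $Q\subset[0,1]\times[-1,1]$ be a convex set which contains $(0,0)$, $(1,0)$ and a point with $\zeta_2=1$. Let $G$ be holomorphic with $|G|\le1$ in the complex $c$-neighbourhood of $Q$, and let $|G|\le D\le1$ on $Q$. Then for every $\alpha_0\in(0,1)$ we have $|G|\le D^{1-\alpha_0}$ in the $c'$-neighbourhood of $Q$, where $c'>0$ depends only on $c$ and $\alpha_0$.
\end{lemma}

\begin{proof}
The three given points span a triangle of area $1/2$. So any $\zeta\in Q$ forms a triangle of area at least $1/6$ with two of them. Halving its sides at $\zeta$, we find a parallelogram $\zeta+[0,1]b_1+[0,1]b_2\subset Q$ with $|b_i|\le2$ and area at least $1/12$.

The function $G(\zeta+t_1b_1+t_2b_2)$ is holomorphic when $t_1$ and $t_2$ lie in the complex $c/4$-neighbourhood of $[0,1]$. Slit this neighbourhood along $[0,1]$. The harmonic measure of the slit exceeds $1-\alpha_0/2$ within some distance $c''$ of it, where $c''$ depends only on $c$ and $\alpha_0$. Apply the maximum principle to $\log|G|$, first in $t_1$ and then in $t_2$. We get $|G|\le D^{(1-\alpha_0/2)^2}\le D^{1-\alpha_0}$ for $|t_1|,|t_2|<c''$. These points cover a ball of fixed radius about $\zeta$.
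\end{proof}

\end{document}
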